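\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac{\eta}{2}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\no}{\nonumber}

\begin{document}

\title{Completeness of the Bethe ansatz in the invariant subspaces of the open spin $1/2$ $XYZ$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the boundary parameters of the open $XYZ$ chain obey one linear constraint, the Hamiltonian has two complementary chiral invariant subspaces. Its spectrum has been conjectured, on numerical grounds, to be given by two sets of conventional Bethe equations with $M$ and $N-1-M$ roots. We prove this conjecture in its $T$-$Q$ form. For every anisotropy and all boundary parameters obeying the constraint, both subspaces are invariant under the whole transfer matrix, and each eigenvalue on either subspace satisfies the corresponding homogeneous $T$-$Q$ relation. The $XXZ$ case follows as a limit. We also obtain the Bethe vectors in the chiral basis for any number of kinks. For generic anisotropy and boundary parameters of the homogeneous chain, the number of physical solutions equals the dimension of the subspace, and the Bethe vectors form a basis of it.
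\end{abstract}
\maketitle

\section{Introduction}

An exact solution of a quantum chain is fully usable only if it is known to account for every energy level. The open $XYZ$ chain is integrable for arbitrary boundary fields \cite{Baxter,Sklyanin,IK}, and its spectrum can be characterized by an inhomogeneous $T$-$Q$ relation \cite{CYSW} or by separation of variables \cite{FN,NT}. Bethe ansatz equations (BAE) of the conventional product form appear when the boundary parameters obey one linear constraint \cite{Fan,YZ}, as in the $XXZ$ chain \cite{CLSW,Nep}. The constraint contains an integer $M$ and leads to two sets of BAE, with $M$ and $N-1-M$ roots. Nepomechie and Ravanini \cite{NR} for $XXZ$, and Yang and Zhang \cite{YZ} for $XYZ$, conjectured from numerical data that the two sets together give the whole spectrum.

Zhang, Kl\"umper and Popkov \cite{ZKP} showed that under the constraint the $XYZ$ Hamiltonian has two complementary invariant subspaces. These are spanned by elliptic spin-helix states with at most $M$ and $N-1-M$ kinks. They found the Bethe vectors for $M=0,1$. Coordinate Bethe vectors with many kinks are known for the open $XXZ$ chain \cite{CRS,CCBA} and for the periodic $XYZ$ chain \cite{Baxter,Ped}.

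The closest result on the spectrum is due to Niccoli and Terras \cite{NT,NT2}. For generic inhomogeneities they show that solutions of the homogeneous $T$-$Q$ relation give eigenvalues, with eigenvectors of algebraic Bethe ansatz form. They record the opposite implication, completeness, as a conjecture. For related work on the $XXZ$ chain see \cite{KMN,LP,CGJS}. A recent paper \cite{Wu} lists completeness and the counting of solutions as open even in that case.

Here we establish three results. Theorem 1 extends the splitting of \cite{ZKP} to the whole transfer matrix and to all parameter values, including those where the chiral vectors of \cite{ZKP} become dependent. Theorem 2, the main result, shows that every eigenvalue on each subspace is described by the corresponding set of Bethe roots. It needs no genericity assumption, so it covers the homogeneous chain and roots of unity. Theorem 3 gives explicit Bethe vectors for all $M$ and shows that they generically form a basis.

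We first fix the notation and recall the functional relations for the transfer matrix. The following three sections state the theorems. The proofs are in the Appendices.

\section{Open $XYZ$ chain and its transfer matrix}

Fix $\tau$ with ${\rm Im}\,\tau>0$. We write $\theta_\alpha(u)=\vartheta_\alpha(\pi u,e^{i\pi\tau})$ and $\tilde\theta_\alpha(u)=\vartheta_\alpha(\pi u,e^{2i\pi\tau})$ for the theta functions of \cite{WW}, and
\begin{align}
\theta=\theta_1,\quad \Gamma=\mathbb Z+\tau\mathbb Z,\quad [x,y]=\theta(x+y)\theta(x-y),\quad
\zeta=\frac{\theta'}{\theta},\quad \gamma=\frac{\theta(\eta)}{\theta'(0)},\quad g=\gamma\zeta .\no
\end{align}
Let $(\sigma^1,\dots,\sigma^4)=(1,\sigma^z,\sigma^y,\sigma^x)$ and $(e_1,\dots,e_4)=(1,1,i,-1)$. The left boundary has parameters $\beta_1,\beta_2,\beta_3$, from which we form
\begin{align}
c^L_\alpha=e_\alpha\prod_{k=1}^3\frac{\theta_\alpha(\beta_k)}{\theta(\beta_k)},\qquad
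w_L=\beta_1+\beta_2+\beta_3,\qquad
\kappa_L(z)=\prod_{k=1}^3\frac{\theta(\beta_k-z)}{\theta(\beta_k)} .
\end{align}
The quantities $c^R_\alpha,w_R,\kappa_R$ are formed in the same way from $\beta_4,\beta_5,\beta_6$. The Hamiltonian on $N\ge2$ sites is
\begin{align}
H=\sum_{\alpha=2}^4\frac1{\theta_\alpha(0)}\Big[\theta_\alpha(\eta)\sum_{n=1}^{N-1}\sigma_n^\alpha\sigma_{n+1}^\alpha
+\theta(\eta)\big(c^L_\alpha\sigma_1^\alpha+c^R_\alpha\sigma_N^\alpha\big)\Big].
\end{align}
Throughout we impose the splitting criterion
\begin{align}
w_L+w_R=(N-1-2M)\eta,\qquad 0\le M\le N-1,\label{crit}
\end{align}
and put $M_+=M$, $M_-=N-1-M$. The criterion of \cite{ZKP} also contains signs and multiples of $2$ and $2\tau$. These can be absorbed into the $\beta_k$, after exchanging $M_+$ and $M_-$ if necessary. Indeed, the fields are unchanged by such shifts and by reversing two signs at the same end.

Introduce the matrices
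\begin{align}
\check R(u)=\frac{\theta(u)}{2\theta(u+\eta)}\sum_{\alpha=1}^4\frac{\theta_\alpha(\frac u2+\eta)}{\theta_\alpha(\frac u2)}\,\sigma^\alpha\otimes\sigma^\alpha,\qquad
K^{L,R}(u)=\frac{\theta(2u)}2\sum_{\alpha=1}^4\frac{c^{L,R}_\alpha}{\theta_\alpha(u)}\,\sigma^\alpha .\label{RK}
\end{align}
The eight-vertex $R$-matrix is $R(u)=\theta(u+\eta)\Pi\check R(u)$, where $\Pi$ is the permutation. The transfer matrix with inhomogeneities $\xi_1,\dots,\xi_N$ is
\begin{align}
t(\la)={\rm tr}_0\big[K_0^L(u+\eta)R_{01}(u-\xi_1)\cdots R_{0N}(u-\xi_N)K_0^R(u)R_{0N}(u+\xi_N)\cdots R_{01}(u+\xi_1)\big],\quad u=\la-\hf .
\end{align}
These are the conventions of \cite{NT}, up to a factor $\pi$ in the arguments and conjugation by $\sigma^z$ on all sites.

Let $\cP$ be the connected complex manifold of points $p=(\eta,\beta,\xi)$ that satisfy (\ref{crit}) and $\theta(\beta_k)\ne0$. Let $\cP_0\subset\cP$ be the set of homogeneous chains, $\xi=0$. \emph{Generic} means outside a countable union of proper analytic subsets.

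Let $\Theta_m$ be the space of even entire functions with $f(\la+1)=f(\la)$ and $f(\la+\tau)=e^{-2\pi im(2\la+\tau)}f(\la)$. It has dimension $m+1$, and its elements are the multiples of products $\prod_{j=1}^m[\la,\la_j]$. An element is therefore fixed by its values at $m+1$ points that are distinct up to sign modulo $\Gamma$. Define
\begin{align}
a(z)=\kappa_L(z)\kappa_R(z),\quad P(z)=\prod_{n=1}^N[z,\xi_n],\quad
A_\pm(\la)=\frac{\theta(2\la+\eta)}{\theta(2\la)}\,a\big(\pm(\la-\hf)\big)\,P(\la+\hf).
\end{align}

We use the following known facts; see Proposition 3.1 and the proof of Proposition 3.2 in \cite{NT}, and also \cite{CYSW}. The operators $t(\la)$ commute, and their entries lie in $\Theta_{N+3}$. They satisfy, and so does every joint eigenvalue $\Lambda(\la)$,
\begin{align}
&\Lambda(\xi_n+\hf)\Lambda(\xi_n-\hf)=A_\pm(\hf+\xi_n)A_\pm(\hf-\xi_n),\qquad n=1,\dots,N,\label{F1}\\
&\Lambda(\hf+\omega)=e^{2\pi ilM_\pm\eta}A_\pm(\hf+\omega),\qquad \omega=\tfrac12(k+l\tau),\quad k,l\in\{0,1\}.\label{F2}
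\end{align}
Under (\ref{crit}) the two signs give the same right-hand sides. For $\xi=0$ and $2\eta\notin\Gamma$ one has \cite{NT2}
\begin{align}
H=\gamma\,t'(\hf)\,t(\hf)^{-1}-(N-1)g(\eta)-2g(2\eta).\label{Ht}
\end{align}

\section{Invariant subspaces of the transfer matrix}

Our local vectors and covectors are Baxter's \cite{Baxter},
\begin{align}
\chi(u)=\binom{\tilde\theta_2(u)}{-\tilde\theta_3(u)},\qquad D(u)v=\det\big(\chi(u),v\big),\qquad D(2x)\chi(2y)=[x,y].\label{chi}
\end{align}
The vector $\chi(u)$ is even in $u$ and never vanishes. It equals $\psi(u+\frac12)$ of \cite{ZKP}.

Choose a set $S$ of sites, called \emph{free}, and let $k_n$ be the number of free sites to the left of site $n$. Let $G^+$ be the span of all product kets with $|S|=M_+$ that are arbitrary on $S$ and carry
\begin{align}
\chi\big(-w_L+(n-1-2k_n)\eta+\xi_n\big)\label{Gp}
\end{align}
on each site $n\notin S$. Let $G^-$ be the span of all product bras with $|S|=M_-$ that are arbitrary on $S$ and carry
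\begin{align}
D\big(-w_L-(n-1-2k_n)\eta+\xi_n\big)\label{Gm}
\end{align}
on each site $n\notin S$. Similar states were used for the $XXZ$ chain in \cite{CRS}.

\bigskip
\textbf{Theorem 1.} \textit{At every point of $\cP$, the spaces $G^\pm$ have dimensions}
\begin{align}
d_\pm=\binom N0+\binom N1+\dots+\binom N{M_\pm},\qquad d_++d_-=2^N,
\end{align}
\textit{and $G^-$ is the annihilator of $G^+$. Both spaces are invariant under $t(\la)$ for all $\la$. On $\cP_0$ they are invariant under $H$.}
\bigskip

The proof is in Appendix \ref{app:split}.

\textit{Remark.} For $\xi=0$, the chiral vectors of \cite{ZKP} are
\begin{align}
\ket{\bn}=\bigotimes_{n=1}^N\chi(h_n),\qquad h_n=-w_L+\big(n-1-2\,\#\{j:n_j<n\}\big)\eta .\label{kinks}
\end{align}
Here $0\le n_1\le\dots\le n_M\le N$, with repetitions allowed only at $0$ and $N$. These vectors lie in $G^+$ and generically span it (Appendices \ref{app:vec} and \ref{app:basis}). They do not always span it. For example, $\ket0=\ket1$ when $M=1$ and $w_L=-\eta$.

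\section{Complete spectrum in the invariant subspaces}

For $\Lambda\in\Theta_{N+3}$ and $Q\in\Theta_{M_\pm}$, put
\begin{align}
\cD^\pm_\Lambda Q(\la)=A_\pm(\la)Q(\la-\eta)+A_\pm(-\la)Q(\la+\eta)-\Lambda(\la)Q(\la).\label{D}
\end{align}
By (\ref{crit}), all three terms have the same quasi-periodicity. The simple poles at $2\la\in\Gamma$ cancel because the sum is even. Hence $\cD^\pm_\Lambda Q\in\Theta_{N+3+M_\pm}$. The two homogeneous $T$-$Q$ relations are $\cD^\pm_\Lambda Q=0$.

Suppose that $\Lambda$ obeys (\ref{F2}) and $2\eta\notin\Gamma$. We have $A_+(-\hf-\omega)=0$ and $Q(\omega-\hf)=e^{2\pi ilM\eta}Q(\omega+\hf)$. So $\cD^+_\Lambda Q$ vanishes at the four points $\hf+\omega$, and
\begin{align}
Z_Q(\la)=\frac{\cD^+_\Lambda Q(\la)}{\theta(\eta)\,[2\la,\eta]}\in\Theta_{N+M-1}.\label{Z}
\end{align}
For $Q=\prod_{j=1}^M[\la,\la_j]$ and $Q_j=Q/[\la,\la_j]$ we find
\begin{align}
Z_Q(\la_j)=\sum_{\la=\pm\la_j}\frac{a(-\la-\hf)\,P(\la-\hf)\,Q_j(\la+\eta)}{\theta(2\la)} .\label{Zroot}
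\end{align}

We call $Q\ne0$, taken up to a factor, a \emph{Bethe function} if $\cD^+_\Lambda Q=0$ for some $\Lambda\in\Theta_{N+3}$ obeying (\ref{F2}). Two functions obeying (\ref{F2}) differ by an element of $[2\la,\eta]\,\Theta_{N-1}$, so this means that $Q$ divides $Z_Q$. For $\xi=0$ and simple zeros of $Q$, Eq.~(\ref{Zroot}) turns this condition into the usual BAE, read with denominators cleared:
\begin{align}
\left[\frac{\theta(\la_j+\frac\eta2)}{\theta(\la_j-\frac\eta2)}\right]^{2N}\prod_{k=1}^6\frac{\theta(\la_j-\beta_k-\frac\eta2)}{\theta(\la_j+\beta_k+\frac\eta2)}
=\prod_{i\ne j}\frac{[\la_j+\eta,\la_i]}{[\la_j-\eta,\la_i]},\qquad j=1,\dots,M .\label{BAE}
\end{align}
The second set of BAE is obtained by $\beta\to-\beta$, $M\to M_-$.

\bigskip
\textbf{Theorem 2.} \textit{(a) At every point of $\cP$, each eigenvalue of $t(\la)$ on $G^\pm$ has the form}
\begin{align}
\Lambda(\la)=A_\pm(\la)\frac{Q(\la-\eta)}{Q(\la)}+A_\pm(-\la)\frac{Q(\la+\eta)}{Q(\la)},\qquad Q(\la)=\prod_{j=1}^{M_\pm}[\la,\la_j].\label{TQ}
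\end{align}
\textit{In particular, the two homogeneous $T$-$Q$ relations give the whole spectrum.}

\textit{(b) Conversely, let $\xi=0$ and $2\eta\notin\Gamma$, and let $Q$ be a Bethe function with $Q(\hf)\ne0$. If $Q$ spans the kernel of $\cD_\Lambda^+$, then $\Lambda$ is an eigenvalue on $G^+$. The kernel condition holds automatically if $\eta$ has infinite order modulo $\Gamma$ and $\beta_1+\beta_k\notin\Gamma+\eta\mathbb Z$ for $k=1,\dots,6$. The analogous statement holds for $G^-$.}
\bigskip

The proof is in Appendix \ref{app:complete}, and its main step is short. Given an eigenvalue, each $T$-$Q$ relation reduces to $N$ linear conditions on $Q$. This gives linear maps $\Theta_{M_\pm}\to\mathbb C^N$. A residue identity shows that their images are orthogonal, so their ranks add up to at most $N$. The dimensions of their domains add up to $N+1$, so one of them has a kernel. The point $\eta=0$ then shows which relation belongs to which subspace.

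For $\xi=0$ and $2\eta\notin\Gamma$, Eqs.~(\ref{Ht}) and (\ref{TQ}) show that every energy on $G^\pm$ is
\begin{align}
E=(N-1)g(\eta)\mp\sum_{k=1}^6g(\beta_k)+2\sum_{j=1}^{M_\pm}\big[g(\la_j-\hf)-g(\la_j+\hf)\big].\label{E}
\end{align}
A root at $\pm\hf$, if present, contributes $-2g(\eta)$ instead.

\textbf{$XXZ$ limit.} Put $\beta_3=b+\frac\tau2$ and $\beta_6=b'-\frac\tau2$, and let $\tau\to i\infty$. Then $H$ tends to the $XXZ$ Hamiltonian with non-diagonal fields, and (\ref{crit}) becomes the constraint of \cite{Nep,NR}. After division by $\theta'(0)^{2N}$, both $t$ and $A_\pm$ converge. The vectors (\ref{Gp}) and (\ref{Gm}) have nonzero limits, so the dimensions of $G^\pm$ are preserved (Appendix \ref{app:split}). The basis $(\pi\theta/\theta'(0))^{2j}\theta_4^{2m-2j}$ of $\Theta_m$ tends to $\sin^{2j}\pi\la$. Normalize $Q$ in this basis and pass to a convergent subsequence. It follows that \textit{each eigenvalue of the $XXZ$ transfer matrix on $G^\pm$ satisfies the limit of (\ref{TQ}), with $Q$ a nonzero polynomial in $\cos2\pi\la$ of degree at most $M_\pm$.} A smaller degree corresponds to roots at infinity, such as the phantom strings of \cite{Wu}.

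\section{Multi-kink Bethe eigenstates in the open $XYZ$ model}

Let $\xi=0$. We write $\Sym$ for the sum over the $2^MM!$ permutations and sign changes of $\la_1,\dots,\la_M$. Define
\begin{align}
\cA&=\prod_{j=1}^M\frac{\kappa_L(-\la_j-\hf)}{\theta(2\la_j)}\prod_{i<j}\frac{[\la_j+\eta,\la_i]}{[\la_j,\la_i]},\label{amp}\\
F_\bn&=\Sym\Big\{\cA\prod_{j=1}^M\theta(\la_j-\hf)^{N+n_j}\,\theta(\la_j+\hf)^{N-n_j}\,\theta\big(\la_j-w_L+(n_j-2j+\tfrac12)\eta\big)\Big\}.\label{F}
\end{align}
The function $F_\bn$ is entire in the roots, so coinciding roots are allowed. Let $m_0$ and $m_N$ be the numbers of $n_j$ equal to $0$ and to $N$. Define the weights
\begin{align}
\mu_\bn=\frac{\rho_L(m_0)\,\rho_R(m_N)}{\prod_{n=2}^{N-1}\theta(h_n)},\qquad
\rho_L(m)=(-1)^m\prod_{j=1}^m\frac{\theta(w_L+(j-1)\eta)}{\theta(j\eta)}\prod_{k=1}^3\frac{\theta(\beta_k+(j-1)\eta)}{\theta(w_L-\beta_k+j\eta)},\label{mu}
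\end{align}
with $\rho_R$ formed in the same way from $\beta_4,\beta_5,\beta_6$. The Bethe vector is the following sum over all the states (\ref{kinks}):
\begin{align}
\ket\Psi=\sum_\bn\mu_\bn F_\bn\ket\bn .\label{Psi}
\end{align}

\bigskip
\textbf{Theorem 3.} \textit{(a) Let $\Lambda$ be an eigenvalue on $G^+$ at a point of $\cP_0$ with $2\eta\notin\Gamma$ and finite weights (\ref{mu}). Suppose that $Q=\prod_j[\la,\la_j]$ spans the kernel of $\cD^+_\Lambda$ and $Q(\hf)\neq0$. Then $H\ket\Psi=E\ket\Psi$, with $E$ given by (\ref{E}).}

\textit{(b) At a generic point of $\cP_0$ there are exactly $d_+$ Bethe functions with $Q(\hf)\ne0$. They give $d_+$ distinct eigenvalues of $t(\la)$, and their Bethe vectors (\ref{Psi}) form a basis of $G^+$ consisting of eigenvectors of $H$. The same holds at a generic point of any hypersurface $\beta_3+\beta_6={\rm const}\in\Gamma$ in $\cP_0$.}
\bigskip

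The proofs are in Appendices \ref{app:vec} and \ref{app:basis}. The left eigenvectors in $G^-$ follow from $\beta\to-\beta$, $M\to M_-$ and $\chi\to D$, because $H(-\beta)$ is the adjoint of $H(\beta)$ for the bilinear form $\det^{\otimes N}$. For $M=1$, Eq.~(\ref{Psi}) is the vector of \cite{ZKP}. It confirms the product formula for the reflection amplitude that was inferred there from numerical evidence.

\textit{Remark.} The Hermitian chains of \cite{ZKP} have $\eta,i\tau,\beta_1,\beta_4\in\mathbb R$, $\beta_2,\beta_5\in\frac\tau2+\mathbb R+\Gamma$ and $\beta_3,\beta_6\in\frac12+i\mathbb R+\Gamma$. Then (\ref{crit}) forces $\beta_3+\beta_6\in\Gamma$. These chains form real slices of full dimension in the hypersurfaces of part (b). Hence (b) holds for almost all of them.

\section*{Discussion}

The two chiral subspaces of the open $XYZ$ chain carry the two sets of conventional Bethe equations, and no level is missed. This holds for all $N$ and $M$ and at every point of the constraint manifold. For generic homogeneous chains, including almost all Hermitian ones, the solutions are counted by $d_\pm$ and the eigenvectors are explicit.

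We have not shown that the Bethe roots are generically pairwise distinct. The results are stated in terms of $Q$ and do not need this. At special points the vectors (\ref{Psi}) may vanish or fail to span $G^+$, although Theorems 1 and 2(a) still hold there. For the $XXZ$ chain we have proved completeness but not the exact count.

\appendix

\section{Local identities}\label{app:local}

We use the classical formulas \cite{WW}
\begin{align}
&D(x+y)\,\sigma^\alpha\chi(x-y)=e_\alpha\theta_\alpha(x)\theta_\alpha(y),\label{bil}\\
&\sum_{\alpha=1}^4e_\alpha^2\prod_{i=1}^4\theta_\alpha(x_i)=2\prod_{i=1}^4\theta(s-x_i),\qquad s=\tfrac12(x_1+\dots+x_4),\label{Jac}\\
&[u,x][v,y]-[u,y][v,x]=[u,v][x,y].\label{Wei}
\end{align}

\textbf{Bulk.} Baxter's pair propagation identity \cite{Baxter} reads
\begin{align}
\check R(v-u)\,\chi(u)\otimes\chi(v+\eta)=\chi(v)\otimes\chi(u+\eta).\label{pair}
\end{align}
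To check it, apply $D(v)\otimes D(y)$ and $D(2u-v)\otimes D(y)$ with arbitrary $y$. In both cases (\ref{bil}) cancels the denominators $\theta_\alpha$ in (\ref{RK}), and (\ref{Jac}) evaluates the sum. Since $\check R$ is self-adjoint for $\det\otimes\det$, we also have
\begin{align}
\big(D(x-\xi')\otimes D(x+\eta-\xi)\big)\,\check R(\xi'-\xi)=D(x-\xi)\otimes D(x+\eta-\xi').\label{dual}
\end{align}

\textbf{Boundary.} We treat the left end and drop the label $L$; the right end is identical. Eqs.~(\ref{bil}) and (\ref{Jac}) give
\begin{align}
D(x+z)K(z)\chi(x-z)=\theta(2z)J(x),\qquad J(x)=\theta\big(\tfrac{w-x}2\big)\prod_{k=1}^3\frac{\theta(\frac{w+x}2-\beta_k)}{\theta(\beta_k)} .\label{J}
\end{align}
Taking $x=w$ and $x=2z-w$, and using that $\chi$ is even, we get
\begin{align}
K(z)\chi(w-z)=\kappa(z)\chi(w+z).\label{Kchi}
\end{align}
The adjugate of $K(z)$ is $K(-z)$, so $\det K(z)=\kappa(z)\kappa(-z)$. We also need
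\begin{align}
\theta(x+z)D(w-z+2x)K(z)-\kappa(z)\theta(x-z)D(w+z+2x)=\theta(2z)\kappa(-x)D(w-z).\label{refl}
\end{align}
Both sides vanish on $\chi(w-z)$. The matrix $K$ is unchanged when $\beta_2$ and $\beta_3$ both change sign, so (\ref{Kchi}) also gives its action on $\chi(\beta_1-\beta_2-\beta_3-z)$. On that vector (\ref{refl}) reduces to
\begin{align}
\theta(\beta_2+z)\theta(\beta_3+z)\theta(x+z)\theta(x+\beta_2+\beta_3-z)-(z\to-z)=\theta(2z)\theta(\beta_2+\beta_3)\theta(x+\beta_2)\theta(x+\beta_3),\no
\end{align}
which is a case of (\ref{Wei}). The two vectors are generically independent, so (\ref{refl}) follows.

\textbf{Transfer matrix.} Call $p\in\cP$ \emph{separated} if $a(\pm\xi_n)\ne0$ and the $2N+4$ points $\xi_n\pm\hf$, $\omega+\hf$, together with their negatives, are distinct modulo $\Gamma$. Separated points are open and dense. At such a point, interpolation and (\ref{F2}) express $t(\la)$ as a linear combination of the identity and the operators
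\begin{align}
\cS_n=t(\xi_n+\hf)/A_+(\xi_n+\hf).
\end{align}
From (\ref{RK}) we have $R(0)=\theta(\eta)\Pi$ and ${\rm tr}_0[K_0(z+\eta)\Pi_{01}R_{01}(2z)]=\theta(2z+2\eta)K_1(z)$. With $\check R_n$ acting on sites $n,n+1$, this gives
\begin{align}
a(\xi_1)\,\cS_1=\check R_1(\xi_1-\xi_2)\cdots\check R_{N-1}(\xi_1-\xi_N)\,K^R_N(\xi_1)\,\check R_{N-1}(\xi_1+\xi_N)\cdots\check R_1(\xi_1+\xi_2)\,K_1^L(\xi_1).\label{S1}
\end{align}
Let $\xi^{(n)}$ be $\xi$ with $\xi_n$ and $\xi_{n+1}$ exchanged. The Yang--Baxter equation gives
\begin{align}
\check R_n(\xi_{n+1}-\xi_n)\,t(\la;\xi)=t(\la;\xi^{(n)})\,\check R_n(\xi_{n+1}-\xi_n),\label{YB}
\end{align}
which reduces each $\cS_n$ to $\cS_1$.

\section{Proof of Theorem 1}\label{app:split}

\textbf{Dimension.} By (\ref{crit}), the argument in (\ref{Gp}) equals $w_R-(N-n)\eta+2\eta\,\#\{m\in S:m>n\}+\xi_n$. Let $G_k^{(n)}$ be the space defined by this rule on the sites $n,\dots,N$, with $k$ free sites. Thus $G^+=G_M^{(1)}$. Declaring the leftmost non-free site free changes no other factor, so $G^{(n)}_{k-1}\subset G^{(n)}_k$. For $1\le k\le N-n$ we have
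\begin{align}
G_k^{(n)}=\chi\otimes G_k^{(n+1)}+\mathbb C^2\otimes G_{k-1}^{(n+1)},\label{rec}
\end{align}
where $\chi$ is the vector prescribed at site $n$. The two summands meet in $\chi\otimes G_{k-1}^{(n+1)}$. Hence $\dim G_k^{(n)}=\dim G_k^{(n+1)}+\dim G_{k-1}^{(n+1)}$. The dimension is $1$ for $k=0$ and $2^k$ when all sites are free, so Pascal's rule gives $\dim G^+=d_+$. Only $\chi\ne0$ was used. The same argument gives $\dim G^-=d_-$. Being spanned by holomorphic vectors and of constant dimension, $G^\pm$ are holomorphic vector bundles on $\cP$.

\textbf{Orthogonality.} Take a spanning ket and a spanning bra, with counting functions $k_n$ and $k_n'$. The sequence $k_n+k_n'-(n-1)$ equals $0$ at $n=1$ and $-1$ at $n=N+1$. It decreases by at most $1$ in each step. Consider its first step from $0$ to $-1$. The corresponding site is free in neither vector, and the arguments in (\ref{Gp}) and (\ref{Gm}) agree there. So the pairing vanishes. The dimensions then show that $G^-$ is the annihilator of $G^+$.

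\textbf{Closure.} We claim that $\check R_n(\xi_{n+1}-\xi_n)$ maps $G^+(\xi)$ into $G^+(\xi^{(n)})$. This is trivial if both sites $n,n+1$ are free. It follows from (\ref{pair}) if neither is free. If exactly one is free, the two choices together span
\begin{align}
\chi(c+\xi_n)\otimes\mathbb C^2+\mathbb C^2\otimes\chi(c-\eta+\xi_{n+1})\label{hyp}
\end{align}
for some $c$. This is the kernel of $D(-c-\xi_n)\otimes D(-c+\eta-\xi_{n+1})$, so (\ref{dual}) proves the claim.

By (\ref{Kchi}), $K_1^L(\xi_1)$ maps $G^+(\xi_1,\dots)$ into $G^+(-\xi_1,\dots)$. By (\ref{Kchi}) and (\ref{crit}), $K_N^R(z)$ maps $G^+(\dots,-z)$ into $G^+(\dots,z)$. Eqs.~(\ref{S1}) and (\ref{YB}) now show that all $\cS_n$, and hence $t(\la)$, preserve $G^+$ at separated points. Continuity extends this to $\cP$. Invariance under $H$ follows from (\ref{Ht}) and continuity. The annihilator $G^-$ is then invariant too.

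\section{Proof of Theorem 2}\label{app:complete}

\textbf{One of the two relations holds.} Let $p$ be separated, and let $\Lambda\in\Theta_{N+3}$ satisfy (\ref{F1}) and (\ref{F2}). Put
\begin{align}
x_n^\pm=\frac{\Lambda(\xi_n+\frac\eta2)}{A_\pm(\xi_n+\frac\eta2)}\ne0,\qquad
\ell_n^\pm(Q)=x_n^\pm\,Q(\xi_n+\hf)-Q(\xi_n-\hf).
\end{align}
The equations $\ell_n^\pm(Q)=0$ are the discrete Baxter equations of separation of variables \cite{NT}. Since $A_\pm(-\hf+\xi_n)=A_\pm(-\hf-\xi_n)=0$, Eq.~(\ref{F1}) gives
\begin{align}
\cD_\Lambda^\pm Q(\xi_n+\hf)=-A_\pm(\hf+\xi_n)\,\ell_n^\pm(Q),\qquad
\cD_\Lambda^\pm Q(\xi_n-\hf)=A_\pm(\hf-\xi_n)\,\ell_n^\pm(Q)/x_n^\pm .\label{Dl}
\end{align}
If all $\ell_n^\pm(Q)$ vanish, then $\cD_\Lambda^\pm Q$ vanishes at these $2N$ points and at the four points $\omega+\hf$. Since $N+3+M_\pm<2N+4$, it vanishes identically. So $\cD_\Lambda^\pm$ has the same kernel as the map $\ell^\pm:\Theta_{M_\pm}\to\mathbb C^N$.

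For arbitrary $Q^+\in\Theta_{M_+}$ and $Q^-\in\Theta_{M_-}$, consider
\begin{align}
f(\la)=\frac{\theta(2\la)\,Q^-(\la)\,\cD^+_\Lambda Q^+(\la)}{[2\la,\eta]\,P(\la+\hf)\,P(\la-\hf)} .
\end{align}
Because $M_++M_-=N-1$, numerator and denominator both have the multipliers of $\Theta_{2N+4}$. So $f$ is an odd elliptic function. By (\ref{Z}), its only poles are simple ones at $\xi_n\pm\hf$ and their negatives, and opposite poles have equal residues. By (\ref{Dl}),
\begin{align}
\operatorname*{Res}_{\xi_n+\eta/2}f=-\frac{a(\xi_n)\,\ell_n^+(Q^+)\,Q^-(\xi_n+\frac\eta2)}{\theta(2\xi_n)P'(\xi_n)},\qquad
\operatorname*{Res}_{\xi_n-\eta/2}f=\frac{a(-\xi_n)\,\ell_n^+(Q^+)\,Q^-(\xi_n-\frac\eta2)}{x_n^+\,\theta(2\xi_n)P'(\xi_n)} .\no
\end{align}
The residues add up to zero. Using $x_n^-=x_n^+a(\xi_n)/a(-\xi_n)$, we obtain
\begin{align}
\sum_{n=1}^N\frac{a(-\xi_n)}{x_n^+\,\theta(2\xi_n)P'(\xi_n)}\;\ell_n^+(Q^+)\,\ell_n^-(Q^-)=0 .
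\end{align}
Thus the images of $\ell^+$ and $\ell^-$ are orthogonal for a nondegenerate bilinear form on $\mathbb C^N$. Therefore
\begin{align}
{\rm rank}\,\ell^++{\rm rank}\,\ell^-\le N<(M_++1)+(M_-+1),
\end{align}
and at least one of $\cD^+_\Lambda$, $\cD^-_\Lambda$ has a nonzero kernel.

\textbf{Dependence on the parameters.} We use two general facts.

First, commuting matrices can be triangularized by one unitary matrix. By compactness, the joint eigenvalues on $G^\pm$, counted with multiplicity, depend continuously on $p$.

Second, consider finitely many polynomials in the coordinates of $\Lambda\in\Theta_{N+3}$, with coefficients holomorphic in $p$. Substitute the commuting coordinates of $t$, restricted to $G^+$ or $G^-$. All eigenvalues $\Lambda$ are common zeros of the polynomials if and only if the resulting operators are nilpotent. Some eigenvalue is a common zero if and only if they have a common null vector. Each of the two properties therefore defines an analytic subset of $\cP$. This applies to the condition $\ker\cD^\pm_\Lambda\ne0$, which is the vanishing of all maximal minors. It also applies if a linear condition such as $Q(\hf)=0$ is added.

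\textbf{Matching relations to subspaces.} Take $p_0\in\cP$ with $\eta=0$ and the points $\pm\xi_n$ distinct modulo $\Gamma$. Require also $a(\pm\xi_n)\ne0$ and $y_n:=a(-\xi_n)/a(\xi_n)\ne1$. This is possible because $a$ is not even for generic $\beta$ with $\sum_k\beta_k=0$.

By (\ref{S1}) and (\ref{YB}), the $\cS_n$ are holomorphic near $p_0$. At $p_0$ we have $\check R=\Pi$, so $\cS_n=K_n^R(\xi_n)K_n^L(\xi_n)/a(\xi_n)$. This operator acts on site $n$ only. It fixes $\chi(-w_L+\xi_n)$, and its other eigenvalue is its determinant $y_n$. So there are $2^N$ distinct joint eigenvalues $(x_n^+)$, labelled by the sets $T=\{n:x_n^+=y_n\}$. By the definition of $G^\pm$, those on $G^+$ have $|T|\le M$ and those on $G^-$ have $|T|>M$.

Suppose that, along a sequence of separated points tending to $p_0$, some eigenvalue on $G^-$ has $\ker\cD^+_\Lambda\ne0$. Normalize $Q$ and pass to a convergent subsequence. The limit is a nonzero $Q\in\Theta_M$ with $(x_n^+-1)Q(\xi_n)=0$ for all $n$. It vanishes at $\xi_n$ for $n\in T$, which is impossible since $|T|>M$. In the same way, an eigenvalue on $G^+$ with $\ker\cD^-_\Lambda\ne0$ would give a nonzero $Q\in\Theta_{M_-}$ vanishing at $\xi_n$ for $n\notin T$. This is impossible since $N-|T|>M_-$.

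Hence at all separated points near $p_0$, each eigenvalue on $G^\pm$ satisfies the relation with the same sign, and not the other one. The set where all eigenvalues on $G^\pm$ have $\ker\cD^\pm_\Lambda\ne0$ is analytic and has interior points. So it is all of $\cP$, which proves (a).

We have also shown that at generic points of $\cP$ there are $2^N$ distinct eigenvalues, and that none of those on $G^\mp$ has $\ker\cD^\pm_\Lambda\ne0$.

\textbf{Converse.} At a separated point, (\ref{F1}) is a system of $N$ quadratic equations on the $N$-dimensional affine space (\ref{F2}). A solution at infinity would be a nonzero element of $\Theta_{N+3}$ vanishing at all $\omega+\hf$ and at one of $\xi_n\pm\hf$ for each $n$. No such element exists. By B\'ezout's theorem there are at most $2^N$ solutions. At generic points, all of them are therefore eigenvalues (cf.~\cite{NT}).

Now let $(\Lambda,Q)$ be as in (b). At fixed $p$, the set of $\Lambda$ with $\ker\cD^+_\Lambda\ne0$ is algebraic. It is also bounded, because $\Lambda Q$ is bounded for normalized $Q$. So it is finite. The equation $Z_Q=0$ consists of $N+M$ holomorphic equations. Its unknowns are the $N$ coordinates of $\Lambda$ subject to (\ref{F2}) and the $M$ projective coordinates of $Q$. By the kernel condition, our solution of this square system is isolated. Hence it persists under small changes of $p$.

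At a nearby generic point we have $Q(\xi_n\pm\hf)\ne0$, and the $T$-$Q$ relation at these points implies (\ref{F1}). So the deformed $\Lambda$ is an eigenvalue. It cannot belong to $G^-$, so it belongs to $G^+$. By continuity the same holds at the original point. The proof for $G^-$ is symmetric.

If $Q(\omega+\hf)\ne0$ for all four $\omega$, the argument also works at $\eta=\frac12$. In that case we use the square system $\cD^+_\Lambda Q=0$ of $N+M+4$ equations, with $\Lambda\in\Theta_{N+3}$ unrestricted. Nearby solutions obey (\ref{F2}) automatically.

\textbf{Uniqueness of $Q$.} For $Q_1,Q_2\in\ker\cD^+_\Lambda$, put
\begin{align}
W(z)=\frac{Q_1(z-\frac\eta2)Q_2(z+\frac\eta2)-Q_2(z-\frac\eta2)Q_1(z+\frac\eta2)}{\theta(2z)P(z)} .\no
\end{align}
Eliminating $\Lambda$ gives $a(z)W(z)=a(-z-\eta)W(z+\eta)$. If $W\ne0$, add up the orders of both sides over the orbit $\beta_1+\eta\mathbb Z$ in $\mathbb C/\Gamma$. The contributions of $W$ cancel. The function $a(z)$ has a zero on the orbit, so $a(-z-\eta)$ has one too. Then $\beta_1+\beta_k\in\Gamma+\eta\mathbb Z$ for some $k$, contrary to the assumption. So $W=0$, and the elliptic function $Q_1/Q_2$ has period $\eta$. It is constant because $\eta$ has infinite order. This completes the proof of (b).

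\section{Proof of Theorem 3(a)}\label{app:vec}

We first construct a left eigenvector $\Phi$ of $t(\la)$ restricted to $G^+$, for arbitrary $\xi$. It is a reflected version of the elliptic weight functions of \cite{TV}. We then convert it into a ket.

\textbf{Definition of $\Phi$.} A \emph{configuration} is a sequence $r_1\le\dots\le r_M$ in $\{\frac12,1,\frac32,\dots,N+\frac12\}$ whose integer entries are distinct. Integer entries are free sites, and half-integer entries are kinks. Let $U_r$ be the span of the product vectors with arbitrary $v_n$ on the free sites and (\ref{Gp}) elsewhere, where now $k_n=\#\{j:r_j<n\}$. Define a linear form on $U_r$ by
\begin{align}
\Phi_r&=\Sym\Big\{\cA\prod_{j=1}^Mf_{r_j}(\la_j)\,b_j(\la_j)\Big\},\qquad s_j=-w_L+(r_j-2j)\eta,\label{Phi}\\
f_r(\la)&=\prod_{m<r}\theta(\la-\xi_m-\hf)\prod_{m>r}\theta(\la-\xi_m+\hf)\prod_{m=1}^N\theta(\la+\xi_m-\hf).\no
\end{align}
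Here $b_j(\la)=\theta(\la+s_j)$ for a kink, and $b_j(\la)=D(s_j-\xi_{r_j}+2\la)\,v_{r_j}$ for a free site. For $\xi=0$ and $r_j=n_j+\frac12$ we get $\Phi_r\ket\bn=F_\bn$.

Adding up the shifts in the theta functions shows that each term has the multipliers of $\Theta_N$ in each $\la_j$. Its poles are simple and lie on the hyperplanes $2\la_j\in\Gamma$ and $\la_i\pm\la_j\in\Gamma$. After division by $\prod_j[\la_j,c]^N$ with generic $c$, the sum is invariant under the reflection in each of these hyperplanes. So the poles cancel, and $\Phi_r$ is entire in the roots.

The product $\cA\,\theta(\la_j-\la_{j+1}+\eta)$ is antisymmetric in $\la_j,\la_{j+1}$. Hence
\begin{align}
\Sym\{\cA\,\theta(\la_j-\la_{j+1}+\eta)\,B\}=0\quad\text{whenever $B$ is symmetric in }\la_j,\la_{j+1}.\label{cancel}
\end{align}

\textbf{Consistency.} The forms $\Phi_r$ are compatible with two moves.

(I) A kink at $n\pm\frac12$ next to a non-free site $n$ can be replaced by the free site $n$. This enlarges $U_r$ and extends $\Phi_r$, because
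\begin{align}
D(s-\xi_n+2\la)\,\chi(s\pm\eta+\xi_n)=\theta(\la+s\pm\hf)\,\theta(\la-\xi_n\mp\hf).\label{move}
\end{align}

(II) Replacing $(r_j,r_{j+1})=(n-\frac12,n)$ by $(n,n+\frac12)$ changes neither $U_r$ nor $\Phi_r$. To see this, put $s=-w_L+(n-2j)\eta$, $x=s-\xi_n+2\la_j$, $x'=s-2\eta-\xi_n+2\la_{j+1}$ and $c=\chi(s-\eta+\xi_n)$. By (\ref{move}), the two summands differ by $\cA$ times a symmetric factor times
\begin{align}
D(x)c\cdot D(x')v_n-D(x)v_n\cdot D(x')c=\theta(s-\xi_n-\eta+\la_j+\la_{j+1})\,\theta(\la_j-\la_{j+1}+\eta)\det(c,v_n).\no
\end{align}
So (\ref{cancel}) applies.

We glue the forms with integer configurations by downward induction on $n$ in (\ref{rec}), keeping the sites to the left of $n$ fixed. The intersection of the two summands in (\ref{rec}) is spanned by spaces $U_r$ with a kink at $n+\frac12$. This kink can be absorbed at site $n$ by (I). It can also be moved by (II) to the next non-free site on its right and absorbed there. So the forms on the two summands agree on the intersection. We obtain a single linear form $\Phi(\xi)$ on $G^+(\xi)$. The two moves remove all kinks from any configuration. Hence every $U_r$ lies in $G^+$, and $\Phi$ restricts to $\Phi_r$ on it.

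\textbf{Bulk relation.} We show that
\begin{align}
\Phi(\xi^{(n)})\,\check R_n(\xi_{n+1}-\xi_n)=\Phi(\xi)\quad\text{on }G^+(\xi).\label{ex}
\end{align}
If neither of the sites $n,n+1$ is free, this follows from (\ref{pair}).

Suppose exactly one is free, with index $j$, and let $s=-w_L+(n-2j)\eta$. By (\ref{move}), each term of (\ref{Phi}) acts on the space (\ref{hyp}) as
$D(s-\xi_n+2\la_j)\otimes D(s+\eta-\xi_{n+1}+2\la_j)$ times a factor symmetric in $\xi_n,\xi_{n+1}$. So (\ref{dual}) applies.

Suppose both are free, with indices $j,j+1$. By (\ref{bil}), the vectors $\chi(y+\xi_n)\otimes\chi(y+\eta+\xi_{n+1})$ with $y\in\mathbb C$ span $\mathbb C^2\otimes\mathbb C^2$ for generic $\xi$. By (\ref{pair}), it suffices to show that the value of $\Phi$ on them is symmetric in $\xi_n,\xi_{n+1}$. Put $d=(s-y-\eta)/2$. Apart from $\cA$ and factors symmetric in both pairs of variables, the summand is
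\begin{align}
\theta(\la_j-\xi_n+d+\hf)\,\theta(\la_{j+1}-\xi_n-\hf)\,\theta(\la_j-\xi_{n+1}+\hf)\,\theta(\la_{j+1}-\xi_{n+1}+d-\hf).\no
\end{align}
Subtract the same expression with $\xi_n$ and $\xi_{n+1}$ exchanged. By (\ref{Wei}) the result is
\begin{align}
\theta(d)\,\theta(\xi_{n+1}-\xi_n)\,\theta(\la_j+\la_{j+1}+d-\xi_n-\xi_{n+1})\,\theta(\la_j-\la_{j+1}+\eta),\no
\end{align}
and (\ref{cancel}) applies. This proves (\ref{ex}).

\textbf{Left boundary.} Next we show that
\begin{align}
\Phi(-\xi_1,\dots)\,K_1^L(\xi_1)=\kappa_L(\xi_1)\,\Phi(\xi_1,\dots).\label{left}
\end{align}
For $r>1$ the function $f_r$ is even in $\xi_1$. If site $1$ is not free, (\ref{left}) therefore follows from (\ref{Kchi}). If it is free, put $x=\hf-\la_1$. The factors of the summand that are not even in $\la_1$ combine to
\begin{align}
-\frac{\kappa_L(-\la_1-\frac\eta2)}{\theta(2\la_1)}\,\theta(x-\xi_1)\,D(w_L+\xi_1+2x).\no
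\end{align}
By (\ref{refl}), the summand for the difference of the two sides of (\ref{left}) is an even function of $\la_1$ times $\kappa_L(-\la_1-\hf)\kappa_L(\la_1-\hf)/\theta(2\la_1)$. It is odd in $\la_1$, so the sum vanishes.

\textbf{Right boundary.} Let $p$ be separated and $z=\xi_N$. On $G^+(\dots,-z)$ consider
\begin{align}
\Delta=Q(z+\hf)\,\Phi(\dots,z)\,K_N^R(z)-\kappa_R(z)\,Q(z-\hf)\,\Phi(\dots,-z).\label{right}
\end{align}
If site $N$ is not free, (\ref{Phi}) depends on $z$ only through the factor $(-1)^MQ(z-\hf)$. Then $\Delta=0$ by (\ref{Kchi}).

Suppose site $N$ is free, so that $s_M=w_R+\eta$. Let $X_j$ be the sum (\ref{Phi}) for the first $N-1$ sites and the roots other than $\la_j$. Collect the terms with $\la=\pm\la_j$ in the last position. Apply (\ref{refl}) with $x=\la+\hf$, and then (\ref{Zroot}). This gives
\begin{align}
\Delta=(-1)^M\theta(2z)\,D(w_R-z)v_N\sum_{j=1}^MX_j\,Q_j(z+\hf)\,Q_j(z-\hf)\,\frac{Z_Q(\la_j)}{Q_j(\la_j)} .
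\end{align}
If $Z_Q$ is replaced by a fixed $Z\in\Theta_{N+M-1}$, the sum is linear in $Z$. It is also entire in the roots, by the argument used for $\Phi_r$. So the formula extends to coinciding roots, and $\Delta=0$ whenever $Z_Q\equiv0$.

\textbf{Left eigenvector.} Let $\Lambda$ be an eigenvalue at a separated point, with $\cD_\Lambda^+Q=0$. Eqs.~(\ref{S1}), (\ref{YB}) and (\ref{ex})--(\ref{right}) give
\begin{align}
Q(\xi_n+\hf)\,\Phi\,\cS_n=Q(\xi_n-\hf)\,\Phi .
\end{align}
If all $Q(\xi_n+\hf)\ne0$, then $\Phi\cS_n=x_n^+\Phi$, and interpolation gives $\Phi\,t(\la)=\Lambda(\la)\Phi$ on $G^+$.

Now approximate the point in Theorem 3(a) by separated points, and $\Lambda$ by eigenvalues on $G^+$. The functions supplied by Theorem 2(a) converge, after normalization, to $Q$, because $Q$ spans the kernel. Since $Q(\hf)\ne0$, they are eventually nonzero at $\xi_n+\hf$. In the limit, $\Phi\,t(\la)=\Lambda(\la)\Phi$ and hence $\Phi H=E\Phi$ on $G^+$.

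\textbf{From $\Phi$ to $\ket\Psi$.} Let $\xi=0$. By (\ref{RK}),
\begin{align}
H-(N-1)g(\eta)=\gamma\Big[2\sum_{n=1}^{N-1}\check R_n'(0)+(K_1^L)'(0)+(K_N^R)'(0)\Big].\no
\end{align}
Differentiating (\ref{pair}) gives a form of the divergence condition of \cite{ZKP},
\begin{align}
\check R'(0)\,\chi(u)\otimes\chi(u\pm\eta)=\pm\big[\chi'(u)\otimes\chi(u\pm\eta)-\chi(u)\otimes\chi'(u\pm\eta)\big].\no
\end{align}
Put $\epsilon_n=(h_{n+1}-h_n)/\eta=\pm1$. Then $[H-(N-1)g(\eta)]\ket\bn$ is a sum of terms in which a single factor is replaced. The new factor is $2\gamma(\epsilon_n-\epsilon_{n-1})\chi'(h_n)$ at an interior site, and $\gamma[(K^L)'(0)\chi(h_1)+2\epsilon_1\chi'(h_1)]$ at site $1$. Site $N$ is the mirror image of site $1$ under $h_n\to-h_{N+1-n}$.

For generic parameters, expand the new factor in $\chi(h_n)$ and $\chi(h_n+2\epsilon_n\eta)$. This gives $H\ket\bn=\sum_{\bn'}H_{\bn\to\bn'}\ket{\bn'}$, where $\bn'\ne\bn$ differs from $\bn$ by a flip of one height. By (\ref{chi}), an interior flip has amplitude $2\theta(h_n)/\theta(h_{n+1})$. By the derivative of (\ref{J}) at $z=0$, a flip of $h_1$ has amplitude $-2\epsilon_1J(-\epsilon_1h_1)/\theta(h_2)$. Since $h_1=-w_L-2m_0\eta$, the amplitudes for changing $m_0$ from $m$ to $m-1$ and back are
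\begin{align}
\frac{2\theta(m\eta)}{\theta(h_2)}\prod_{k=1}^3\frac{\theta(w_L-\beta_k+m\eta)}{\theta(\beta_k)},\qquad
-\frac{2\theta(w_L+(m-1)\eta)}{\theta(h_2)}\prod_{k=1}^3\frac{\theta(\beta_k+(m-1)\eta)}{\theta(\beta_k)} .\no
\end{align}
The first vanishes for $m=0$, so no flip leaves the set (\ref{kinks}). Comparison with (\ref{mu}) gives the detailed balance relation $\mu_\bn H_{\bn\to\bn'}=\mu_{\bn'}H_{\bn'\to\bn}$. Consequently the linear map
\begin{align}
\Omega:(G^+)^*\to G^+,\qquad \Omega(\Phi)=\sum_\bn\mu_\bn\,\big(\Phi\ket\bn\big)\,\ket\bn\label{Omega}
\end{align}
satisfies $H\,\Omega(\Phi)=\Omega(\Phi H)$. By continuity this holds wherever the weights are finite. Since $\ket\Psi=\Omega(\Phi)$, we get $H\ket\Psi=E\ket\Psi$.

\section{Proof of Theorem 3(b)}\label{app:basis}

Each exceptional set below is analytic in $\cP_0$. It therefore suffices to show that none of them contains a given hypersurface $\beta_3+\beta_6={\rm const}\in\Gamma$. We work on such a hypersurface.

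\textbf{Simple spectrum.} Take $\eta=\frac12$, where the BAE decouple; compare the $XX$ chain in \cite{LXZ}. The $T$-$Q$ relation becomes
\begin{align}
\Lambda(\la)Q(\la)=\theta_2(2\la)\,Y(\la)\,Q(\la+\tfrac12),\qquad
Y(\la)=\frac{B(\la)-B(-\la)}{\theta(2\la)}\in\Theta_{N+1},
\end{align}
where $B(\la)=a(\la-\frac14)\,\theta(\la+\frac14)^{2N}$.

Fix $\beta_3,\beta_6$ with $4\beta_3\notin\Gamma$. Up to normalization, the other four factors of $a$ form a general element $\tilde a$ of a four-dimensional space of theta functions of order four. The function $Y$ is linear in $\tilde a$. The zeros of $B$ that do not depend on $\tilde a$ are $\frac14\pm\beta_3$ and $-\frac14$. This set is disjoint from its negative modulo $\Gamma$. Hence $\tilde a\mapsto Y(\la)$ is a nonzero functional for every $\la$; for $2\la\in\Gamma$ it involves $\tilde a'$. By Bertini's theorem, a generic $Y$ has simple zeros $\pm\nu_0,\dots,\pm\nu_N$.

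At $\la=\frac14+\beta_3$, the values $Y(\la)$ and $Y(\la+\frac12)$ are nonzero multiples of $\tilde a(-\beta_3-\frac12)$ and $\tilde a(\beta_3+\frac12)$. So these two functionals are independent for all but finitely many $\la$ modulo $\Gamma$. For generic $\tilde a$, the functions $Y(\la)$ and $Y(\la+\frac12)$ therefore have no common zero. As $Y$ is even, the two properties also imply $4\nu_j\notin\Gamma$.

Take $T\subset\{0,\dots,N\}$ with $|T|=M'=M-2r$, where $r\ge0$ is an integer. Put
\begin{align}
Q_T(\la)=\prod_{j\in T}[\la,\nu_j],\qquad \Lambda_T(\la)=\theta_2(2\la)\,Y(\la)\,Q_T(\la+\tfrac12)/Q_T(\la).\no
\end{align}
The $\Lambda_T$ are entire. They are distinct, since $\Lambda_T(\nu_j)\ne0$ exactly for $j\in T$. Any solution $Q$ for $\Lambda_T$ is divisible by $Q_T$, so $Q_T$ is the only solution in $\Theta_{M'}$ up to a factor. Also $Q_T(\omega+\frac14)\ne0$ for all $\omega$.

Shifting $\beta_6$ by $2r$ leaves $t$ and $A_+$ unchanged and gives (\ref{crit}) with $M'$ in place of $M$. By the converse proved in Appendix \ref{app:complete}, $\Lambda_T$ is an eigenvalue on the space $G^+$ with $M'$ free sites. That space lies in the one with $M$ free sites, as we see by declaring the rightmost non-free sites free. We have found
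\begin{align}
\sum_{r\ge0}\binom{N+1}{M-2r}=d_+
\end{align}
distinct eigenvalues on $G^+$. So the spectrum on $G^+$ is generically simple.

\textbf{No root at $\eta/2$.} We expand around $\eta=\frac12$, as is done for exact strings in \cite{FM}. Let $p_1$ be a point of the hypersurface with $\eta=\frac12$ and generic $\beta$. Consider a sequence in $\cP_0$ tending to $p_1$, with $\delta=\eta-\frac12\ne0$. Along it, choose eigenvalues $\Lambda$ on $G^+$ and normalized $Q\in\ker\cD_\Lambda^+$. We may assume that both converge.

Put $q(z)=Q(\hf+z)$. Its limit is a nonzero multiple of $z^m(1+q_1z+\cdots)$. We show that $m=0$. Define
\begin{align}
L(z)=-\frac{\theta(2z+\eta)\,\Lambda(\frac\eta2+z)}{a(z)\,\theta(z+\eta)^{2N}},\qquad
\varphi(z)=\frac{a(-\eta-z)\,\theta(z)^{2N}}{a(z)\,\theta(z+\eta)^{2N}}=\varphi_0z^{2N}(1+\varphi_1z+\cdots).\no
\end{align}
Both are holomorphic on a fixed disc around $0$. Since $Q$ is even and has period $1$, the $T$-$Q$ relation reads
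\begin{align}
L(z)=\frac{q(-z)}{q(z)}\Big[\theta(2z+2\delta)-\theta(2z)\,\varphi(z)\,\varrho(z)\Big],\qquad \varrho(z)=\frac{q(-z-2\delta)}{q(-z)} .\label{Lq}
\end{align}
Eq.~(\ref{F2}) for $\omega=0$ and $\omega=\frac12$ gives
\begin{align}
L(0)=\theta(2\delta),\qquad L(-\delta)=\theta(2\delta)\,\varphi(-\delta).\label{Lval}
\end{align}
For general $\xi$, the even function $t(\hf+z)t(\hf-z)-A_+(\hf+z)A_+(\hf-z)$ vanishes at $z=0$ and $z=\pm\xi_n$. For $\xi=0$ it is therefore $O(z^{2N+2})$. Hence
\begin{align}
I(z)=z^{-2N-2}\big[L(z)L(-z)-\theta(2\delta+2z)\,\theta(2\delta-2z)\big]
\end{align}
is even, holomorphic and uniformly bounded on the disc. In particular $I(\delta)=I(0)+O(\delta^2)$. We compute both sides, writing $c=2\theta'(0)$.

By (\ref{Lq}), the limit of $L$ is $(-1)^mcz(1-2q_1z+\cdots)$. By (\ref{Lval}), its slope at $0$ is $c$, so $m$ is even. Using $L(\delta)=2L(0)-L(-\delta)+\delta^2L''(0)+O(\delta^4)$ and (\ref{Lval}), we find
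\begin{align}
I(\delta)=\delta^{-2N-2}L(\delta)L(-\delta)=2c^2\varphi_0\big[1-\delta(\varphi_1+2q_1)\big]+o(\delta).\label{I1}
\end{align}

The value $I(0)$ is the mean of $I$ over a small fixed circle. On this circle
\begin{align}
\varrho(z)=1+2\delta\big(m/z-q_1+O(z)\big)+o(\delta),\qquad
\theta(2z)\theta(2z-2\delta)=c^2z^2\big(1+O(z^2)-\delta/z+\delta\,O(z)\big)+o(\delta).\no
\end{align}
By (\ref{Lq}),
\begin{align}
z^{2N+2}I(z)=X(z)+X(-z)-\theta(2z)^2\varphi(z)\varphi(-z)\varrho(z)\varrho(-z),\qquad X(z)=\theta(2z)\theta(2z-2\delta)\varphi(z)\varrho(z).\no
\end{align}
The last term contributes $o(\delta)$ to the mean. The first two give
\begin{align}
I(0)=2c^2\varphi_0\big[1+\delta\big((2m-1)\varphi_1-2q_1\big)\big]+o(\delta).\label{I2}
\end{align}

Comparing (\ref{I1}) and (\ref{I2}), we get $m\varphi_0\varphi_1=0$ at $p_1$. There $\varphi_0\ne0$ for generic $\beta$. Also $\varphi_1=\sum_k[\zeta(\beta_k)+\zeta(\beta_k+\frac12)]$, which has a pole at $\beta_1=0$ and so is generically nonzero. Hence $m=0$.

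It follows that near $p_1$, for $\delta\ne0$, no eigenvalue on $G^+$ has a nonzero solution with $Q(\hf)=0$. By Appendix \ref{app:complete}, the same holds generically. Each kernel is then one-dimensional, since a larger kernel would contain such a solution.

\textbf{Counting and independence.} At a generic point we now have $d_+$ distinct eigenvalues on $G^+$. Each has a unique Bethe function, and $Q(\hf)\ne0$. By Theorem 2(b) there are no other Bethe functions with $Q(\hf)\ne0$.

The corresponding forms $\Phi$ are nonzero, because
\begin{align}
F_{0,\dots,0}=(-1)^{M(N+1)}\,Q(\hf)^N\prod_{j=1}^M\frac{\theta(j\eta)}{\theta(\eta)}\prod_{k=1}^3\frac{\theta(w_L-\beta_k+j\eta)}{\theta(\beta_k)} .\label{F0}
\end{align}
To prove (\ref{F0}), take the even factor $\prod_j[\la_j,\hf]^N=(-1)^{MN}Q(\hf)^N$ out of (\ref{F}). The remaining sum is entire and elliptic in each root, hence constant; sums of this kind appear in \cite{Rains}. Evaluate it at $\la_j=\beta_1+(j-\frac12)\eta$. The factor $\kappa_L$ in (\ref{amp}) excludes a sign change of $\la_1$. The factors $\theta(\la_j+\la_i+\eta)$ then exclude all other sign changes, and the factors $\theta(\la_j-\la_i+\eta)$ exclude all nontrivial permutations. The one remaining term telescopes to (\ref{F0}).

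The forms $\Phi$ belong to distinct eigenvalues, so they are a basis of $(G^+)^*$. It remains to show that the map (\ref{Omega}) is generically invertible.

The vectors $\ket\bn$ with $m_N\le1$ number $\sum_{k\le M}\binom{N-1}k+\sum_{k<M}\binom{N-1}k=d_+$. They have $h_N\in\{w_R,w_R+2\eta\}$ and $h_{n-1}=h_n\pm\eta$. By (\ref{chi}), $\chi(x+\eta)$ and $\chi(x-\eta)$ are independent when $\theta(x)\theta(\eta)\ne0$. Induction on the number of sites shows that these $d_+$ vectors are generically independent, so they are a basis of $G^+$.

Finally take $\beta_4=-\eta$, with the other parameters generic. Then $\rho_R(m)=0$ for $m\ge2$, while the weights with $m_N\le1$ are finite and nonzero. So $\Omega$ is diagonal and invertible in this basis. It is therefore invertible generically, and the vectors (\ref{Psi}) form a basis of $G^+$.

\end{document}
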